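# Approximate Model Counting for nFBDDs and DNNF Circuits in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the number of models of a non-deterministic read-once branching program (nFBDD) with $s$ edges in time $O(s^2\log s\cdot\varepsilon^{-2}\log(1/\delta))$. The same bound holds for weighted counting and for arbitrary DNNF circuits. The previous schemes, due to Meel and de Colnet, have running times of much higher degree. We also obtain a near-quadratic sampler and faster schemes for #NFA and #CFG. When literals are replaced by black-box sets, our algorithm makes an optimal number of queries, up to a constant factor.

## 1. Introduction

An *nFBDD* is a rooted acyclic graph with decision nodes, OR nodes and sinks $0,1$, in which no path tests a variable twice. It accepts an assignment if some path consistent with that assignment reaches the $1$-sink. A *DNNF* is an AND/OR circuit over literals in which the inputs of each AND gate mention pairwise disjoint sets of variables. In both cases, $s\ge2$ is the number of edges and $n$ is the number of variables that occur.

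An *$(\varepsilon,\delta)$-approximation* of $Z$ is a random value that lies in $(1\pm\varepsilon)Z$ with probability at least $1-\delta$. Throughout, $0<\varepsilon,\delta,\eta\le1/2$.

### Previous results

We omit the factor $\log(1/\delta)$ in this list.

- **#nFBDD.** Meel and de Colnet [1] gave the first FPRAS. Their arXiv paper states the time bound $O(n^{11}s^{10}\varepsilon^{-4})$, and its analysis gives $O(n^4s^5\varepsilon^{-4})$ for programs already in a layered normal form. Their later paper [3] quotes the result with a bound of the form $O(n^5s^6\varepsilon^{-4})$.
- **#DNNF and #CFG.** The same authors [2] gave an FPRAS with time $O(n^{15}P^{14}\varepsilon^{-4})$. Here $n$ and $P$ are the number of variables and the size of an equivalent program of logarithmic depth. The depth reduction that produces this program can square the size.
- **#NFA.** Arenas, Croquevielle, Jayaram and Riveros [4] gave the first FPRAS. For binary words of length $n$ and $m$ states, the best known bound is $O(n^2m^3\log(nm)\varepsilon^{-2})$ [3]; see also [5].

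Faster algorithms are known in two special cases, which we do not improve. DNF counting takes time linear in the formula size [6]. Two-terminal reliability, which on acyclic graphs is an instance of weighted #nFBDD, takes time $\widetilde O(|V||E|\varepsilon^{-2})$ [7].

### New results

Running times are worst-case bounds on a RAM with unit-cost arithmetic and random draws. Section 4.3 shows that numbers of logarithmic length suffice for counting.

**Theorem 1 (main theorem).** Let $C$ be an nFBDD or a DNNF with $s$ edges, whose variables are independently true with given probabilities $p_i$. An $(\varepsilon,\delta)$-approximation of $\Pr[C=1]$ can be computed in time
$$O\big(s^2\log s\cdot\varepsilon^{-2}\log(1/\delta)\big).$$
In particular, taking $p_i=1/2$, this bound holds for #nFBDD and #DNNF.

**Theorem 2 (sampling).** If $\Pr[C=1]>0$, one can sample from the distribution conditioned on $C=1$, within total variation distance $\eta$, in time $O(s^2\log s\cdot\log(1/\eta))$.

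**Theorem 3 (words).** The number of words of length $n\ge2$ in a language can be $(\varepsilon,\delta)$-approximated in the following times.

- (a) For an NFA with $m$ states and $t$ transitions over a fixed alphabet: $O\big(n^2\min\{m(m+t),\,m^{2.372}\}\,\varepsilon^{-2}\log(1/\delta)\big)$.
- (b) For a grammar in Chomsky normal form with $g$ productions: $O\big(g^2n^6\log(gn)\,\varepsilon^{-2}\log(1/\delta)\big)$.

In a *symbolic* DNNF, the variables range over known finite domains and the leaves are guards "$x_i\in A$". A guard is accessible only through three queries: its size, a uniform sample, and a membership test. This is the exact version of the interface used in [5].

**Theorem 4 (query complexity).** For $s\ge96$ and $\delta\le1/16$, the worst-case number of queries needed to $(\varepsilon,\delta)$-approximate the model count of a symbolic DNNF with at most $s$ edges is $\Theta(s^2\varepsilon^{-2}\log(1/\delta))$. The lower bound already holds for ordered read-once branching programs with guards on their edges.

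Theorem 4 concerns black-box access. We do not claim a quadratic lower bound for explicit Boolean inputs.

### Method and credit

As in [1–3], we work bottom-up and build the samples at a gate from those at its children. We use weighted pools of fixed size, as in divide-and-conquer sequential Monte Carlo [8], and we correct for overlaps with Karp–Luby coverage weights [6]. Unbiased reuse of sample pools also underlies [7]. Our change of measure and our sampler adapt conditional sequential Monte Carlo [9] and its analysis by Andrieu, Lee and Vihola [10].

There are two new ingredients.

1. **A variance bound that depends on a single derivation.** If rule $e$ receives $K_e$ samples, the relative variance is controlled by the largest value of $\sum 1/K_e$ over one derivation tree. The proof uses a measure-valued form of the exchange argument in [1]. It needs no depth reduction and no union bound over gates or histories.
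2. **Sample sizes inversely proportional to cost.** We evaluate the circuit on samples incrementally, so that the costs along any derivation sum to $O(s\log s)$. Expensive rules can then receive few samples.

## 2. The estimator

A *measure* is a nonnegative function $\mu$ on a finite set, and $|\mu|$ is its total mass. Inequalities between measures are pointwise. We write $\mathbf 1_z$ for the unit mass at $z$, and $\otimes$ for the product of measures on disjoint sets of variables.

### 2.1 Rule systems

Each variable $i$ has a finite domain and a positive weight function $w_i$. A partial assignment $x$ has weight $w(x)=\prod_i w_i(x_i)$, where the product is over the assigned variables.

A *rule system* is an ordered list of gates, the last of which is the root $r$. Each gate $q$ has a nonempty set $X_q$ of variables, called its *scope*, and a nonempty set $R_q$ of rules. A rule $e\in R_q$ consists of:

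- a set $C_e$ of earlier gates, its *children*, whose scopes are pairwise disjoint subsets of $X_q$;
- a nonempty set $A_e$ of assignments to $Y_e=X_q\setminus\bigcup_{c\in C_e}X_c$.

If $Y_e$ is empty, then $A_e$ consists of the empty assignment. Define
$$L_e=A_e\times\prod_{c\in C_e}L_c,\qquad L_q=\bigcup_{e\in R_q}L_e .$$
Let $\alpha_e$, $\nu_e$ and $\nu_q$ be the measures that equal $w$ on $A_e$, $L_e$ and $L_q$ respectively, and vanish elsewhere. We want to estimate $Z=|\nu_r|$. For $e\in R_q$,
$$\nu_e=\alpha_e\otimes\bigotimes_{c\in C_e}\nu_c\ \le\ \nu_q. \tag{1}$$

Let $D_q$ consist of $q$ and all its descendants. We assume that every gate lies in $D_r$. Scopes are nonempty and can only shrink along edges, so
$$D_c\cap D_{c'}=\emptyset\quad\text{for distinct children }c,c'\text{ of one rule.} \tag{2}$$

A *derivation* is a set of rules obtained by choosing a rule at $r$, then a rule at each of its children, and so on. By (2), no gate is visited twice. The sets $Y_e$ of the rules in a derivation partition $X_r$.

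Let $k_q(x)$ be the number of rules $e\in R_q$ with $x\in L_e$. Put $\theta_e(x)=1/k_q(x)$ if $x\in L_e$, and $\theta_e(x)=0$ otherwise. Then
$$\sum_{e\in R_q}\theta_e(x)=\mathbf 1[x\in L_q]\le1. \tag{3}$$

### 2.2 The algorithm

Fix a positive integer $K_e$ for every rule. Process the gates in order, doing the following at gate $q$.

1. For each $e\in R_q$, let $\rho_e=\alpha_e\otimes\bigotimes_{c\in C_e}\hat\nu_c$.
2. For each $e\in R_q$, draw $\xi_{e,1},\dots,\xi_{e,K_e}$ independently from $\rho_e/|\rho_e|$, using fresh randomness.
3. Set
$$\hat\nu_q=\sum_{e\in R_q}\frac{|\rho_e|}{K_e}\sum_{j=1}^{K_e}\theta_e(\xi_{e,j})\,\mathbf 1_{\xi_{e,j}}. \tag{4}$$

The output is $\hat Z=|\hat\nu_r|$.

The product $\rho_e$ is never expanded. Its mass is the product of the masses of its factors, and we sample from it by sampling each factor independently. By induction, $\rho_e$ and $\hat\nu_q$ have positive mass and are supported on $L_e$ and $L_q$ respectively.

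Define
$$\tau=\max_{\text{derivations }T}\ \sum_{e\in T}\frac1{K_e}.$$

**Proposition 5.** $\mathbb E\hat Z=Z$ and $\mathbb E\hat Z^2\le\exp(\tau)Z^2$.

## 3. Proof of Proposition 5

Call a pair $(e,j)$ with $1\le j\le K_e$ a *slot*. An *array* assigns an element $\xi_{e,j}\in L_e$ to every slot. Steps 1 and 3 define all the measures $\rho_e$ and $\hat\nu_q$, with positive masses, as functions of an arbitrary array.

A *pin* is a triple $(e,j,z)$, where $(e,j)$ is a slot and $z\in L_e$. A *pin set* $\mathcal P$ contains at most one pin for each slot. The *run pinned by $\mathcal P$* sets $\xi_{e,j}=z$ for each $(e,j,z)\in\mathcal P$, and otherwise follows the algorithm. We write $\mathbb E_{\mathcal P}$ for expectation in this run.

The first lemma says that a pin can increase the expected output only slightly, whatever its value.

**Lemma 6.** For every pin set $\mathcal P$,
$$\mathbb E_{\mathcal P}\hat Z\le Z\prod_{(e,j,z)\in\mathcal P}\Big(1+\frac1{K_e}\Big).$$

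*Proof.* Let $\varphi=(e,j,z)$ be a pin at a gate $q$, meaning that $e\in R_q$. Let $\mu$ be a measure on assignments to any set $X\supseteq X_q$. Define $O_\varphi\mu$ as the image of $\mu$ under the map that overwrites the coordinates in $X_q$ with $z$. Put
$$S_\varphi\mu=\mu+K_e^{-1}O_\varphi\mu .$$
The linear operator $S_\varphi$ has three properties.

- (i) It is monotone, and $S_\varphi\mu\ge\mu$.
- (ii) It multiplies total mass by $1+1/K_e$.
- (iii) If the variables of $\mu$ include $X_q$, then $S_\varphi(\mu\otimes\mu')=(S_\varphi\mu)\otimes\mu'$.

Order the pins by the order of their gates, breaking ties in a fixed way. Let $M_q$ be the composition of the operators $S_\varphi$ for all pins at gates in $D_q$, with earlier pins applied first. We prove by induction that
$$\mathbb E_{\mathcal P}\hat\nu_q\le M_q\nu_q. \tag{5}$$
By (ii), the case $q=r$ gives the lemma.

Let $M_q^-$ be the corresponding composition for the pins at gates in $D_q\setminus\{q\}$, and put $\sigma=M_q^-\nu_q$.

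Fix $e\in R_q$. The measure $\hat\nu_c$ depends only on the randomness used at gates in $D_c$. By (2), the measures $\hat\nu_c$ for $c\in C_e$ are therefore independent. The induction hypothesis gives
$$\mathbb E_{\mathcal P}\rho_e\le\alpha_e\otimes\bigotimes_{c\in C_e}M_c\nu_c .$$
By (iii), the right side is obtained from $\nu_e$ by applying a subsequence of the operators that make up $M_q^-$. By (i), inserting the missing operators can only increase the result. By (i) and (1), so can replacing $\nu_e$ with $\nu_q$. Hence
$$\mathbb E_{\mathcal P}\rho_e\le\sigma\qquad\text{for every }e\in R_q. \tag{6}$$
This also holds for rules without children, which covers the base case.

Now take expectations in (4). An unpinned slot of $e$ contributes
$$K_e^{-1}\theta_e\cdot\mathbb E_{\mathcal P}\rho_e\le K_e^{-1}\theta_e\cdot\sigma .$$
A slot with pin $\varphi=(e,j,z)$ contributes at most $K_e^{-1}|\sigma|\mathbf 1_z$. This equals $K_e^{-1}O_\varphi\sigma$, because $O_\varphi$ overwrites all of $X_q$. Using (3), we obtain
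$$\mathbb E_{\mathcal P}\hat\nu_q\le\sigma+\sum_{\varphi=(e,j,z)\text{ at }q}K_e^{-1}O_\varphi\sigma\le M_q\nu_q .$$
For the last inequality, expand the composition of the operators $S_\varphi$ for the pins at $q$, and discard the nonnegative terms of degree at least two. ∎

Next we show that weighting a run by $\hat\nu_r(x)$ amounts to pinning one derivation.

For $x\in L_r$, write $x_q$ for the restriction of $x$ to $X_q$. Define a random pin set $\mathcal Q_x$ by the following procedure, starting at $r$. At gate $q$, choose $e\in R_q$ with probability $\theta_e(x_q)$, and choose $j\in\{1,\dots,K_e\}$ uniformly. Add the pin $(e,j,x_q)$, and continue at every child of $e$.

Every visited gate $q$ has $x_q\in L_q$, so the procedure is well defined by (3). The chosen rules form a derivation, and therefore
$$\prod_{(e,j,z)\in\mathcal Q_x}(1+1/K_e)\le\exp(\tau). \tag{7}$$
Say that $\mathcal Q$ *avoids* $\mathcal P$ if the two pin sets use no common slot.

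**Lemma 7.** For every pin set $\mathcal P$, every $x\in L_r$, and every nonnegative function $H$ of the array,
$$\mathbb E_{\mathcal P}[\hat\nu_r(x)H]\ \ge\ w(x)\sum_{\mathcal Q\text{ avoiding }\mathcal P}\Pr[\mathcal Q_x=\mathcal Q]\ \mathbb E_{\mathcal P\cup\mathcal Q}[H].$$
Equality holds when $\mathcal P=\emptyset$.

*Proof.* The probability of an array is a product with one factor per slot. The factor is $\rho_e(\xi_{e,j})/|\rho_e|$ for an unpinned slot, and $\mathbf 1[\xi_{e,j}=z]$ for a slot pinned to $z$.

Let $(e,j)$ be unpinned, let $z\in L_e$, and let $G\ge0$ be a function of the array. Comparing the two sides array by array gives
$$\mathbb E_{\mathcal P}\big[\,|\rho_e|\,\mathbf 1[\xi_{e,j}=z]\,G\big]=\mathbb E_{\mathcal P\cup\{(e,j,z)\}}[\rho_e(z)\,G].$$
Suppose $x_q\in L_q$. Expand $\hat\nu_q(x_q)$ by (4), discard the terms of pinned slots, and apply this identity. We get
$$\mathbb E_{\mathcal P}[\hat\nu_q(x_q)G]\ge\sum_{(e,j)}\frac{\theta_e(x_q)}{K_e}\,w(x|_{Y_e})\ \mathbb E_{\mathcal P\cup\{(e,j,x_q)\}}\Big[G\prod_{c\in C_e}\hat\nu_c(x_c)\Big]. \tag{8}$$
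The sum is over the unpinned slots at $q$ with $x_q\in L_e$. Equality holds if there is no pin at $q$.

Apply (8) at the root with $G=H$. Then apply it repeatedly to each remaining factor $\hat\nu_c(x_c)$, absorbing all other factors into $G$. By (2), no gate is expanded twice within a term. So a term is discarded only when it uses a slot of the original set $\mathcal P$.

The final terms are indexed by the possible values $\mathcal Q$ of $\mathcal Q_x$ that avoid $\mathcal P$. In each term, the factors $\theta_e(x_q)/K_e$ multiply to $\Pr[\mathcal Q_x=\mathcal Q]$, and the factors $w(x|_{Y_e})$ multiply to $w(x)$. If $\mathcal P=\emptyset$, nothing is discarded. ∎

*Proof of Proposition 5.* Lemma 7 with $\mathcal P=\emptyset$ and $H=1$ gives $\mathbb E\hat\nu_r(x)=w(x)$ for all $x\in L_r$. Hence $\mathbb E\hat Z=Z$. Taking $H=\hat Z$ instead, and using Lemma 6 and (7), gives
$$\mathbb E\hat Z^2=\sum_{x\in L_r}w(x)\sum_{\mathcal Q}\Pr[\mathcal Q_x=\mathcal Q]\,\mathbb E_{\mathcal Q}\hat Z\le\exp(\tau)Z^2.\qquad∎$$

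Since $\exp(\tau)-1\le2\tau$ for $\tau\le1$, Chebyshev's inequality yields
$$\tau\le\varepsilon^2/64\quad\Longrightarrow\quad\Pr\big[|\hat Z-Z|>\varepsilon Z/2\big]\le1/8. \tag{9}$$
Under this condition, Hoeffding's inequality shows that the median of $O(\log(1/\delta))$ independent runs is an $(\varepsilon,\delta)$-approximation.

## 4. Proof of Theorem 1

### 4.1 From circuits to rule systems

In an nFBDD, replace each decision node on a variable $x$, with children $q_0$ and $q_1$, by $(\neg x\wedge q_0)\vee(x\wedge q_1)$. The read-once condition makes the result a DNNF of size $O(s)$.

In a DNNF, substitute the variables with $p_i\in\{0,1\}$ and propagate constants. Contract gates with one input, replace gates with more than two inputs by binary trees, and delete gates that are not below the output. This takes linear time. If the output is a constant, we are done.

Otherwise, let $N=O(s)$ be the total number of remaining gates and variables, counting literals as gates. Put $w_i(1)=p_i$ and $w_i(0)=1-p_i$. Let $X_q$ be the set of variables mentioned at or below $q$. Assign rules as follows.

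- A literal has one rule with no children. Its set $A_e$ contains only the satisfying value.
- An AND gate has one rule, whose children are its two inputs.
- An OR gate $q$ has one rule for each input $c$. The only child is $c$, and $A_e$ is the set of all assignments to $X_q\setminus X_c$. In this case $|\alpha_e|=1$.

Then $L_q$ is the set of satisfying assignments of $q$ over $X_q$, so $Z=\Pr[C=1]$. For a sample $x$ at an OR gate, $k_q(x)$ is the number of true inputs. At other gates it is $1$.

### 4.2 Incremental evaluation

Let $U_q=D_q\cup X_q$, regarded as a set of *keys*. We represent a sample at $q$ by a table containing the value of every variable and every gate in $U_q$.

Identify the $N$ keys with distinct leaves of a fixed complete binary tree with $h=\lceil\log_2N\rceil+1$ levels. A set of keys *occupies* the tree positions on the paths from the root to those keys. A table is an immutable trie on the occupied positions, and different tables may share subtries.

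A lookup takes time $O(h)$. An insertion by path copying [11] also takes time $O(h)$ and leaves the old table intact.

To merge two tries with disjoint key sets, return one of them if the other is empty. Otherwise create a node, and recursively merge the two left subtries and the two right subtries. This takes time $O(1+b)$, where $b$ is the number of positions occupied by both key sets.

For $e\in R_q$, let
$$F_e=U_q\setminus\bigcup_{c\in C_e}U_c .$$
This set contains $q$, and its variables are exactly $Y_e$. If $e$ has two children $c,c'$, let $b_e$ be the number of positions occupied by both $U_c$ and $U_{c'}$. Otherwise let $b_e=0$. Define the *cost* of $e$ as
$$\ell_e=h|F_e|+b_e .$$
These quantities do not depend on the samples. They can be computed in time $O(N)$ per rule, along with a topologically sorted list of $F_e$.

**Generating one sample for $e$ takes time $O(\ell_e)$.** The steps are as follows.

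1. Draw a sample from the pool of each child. A pool has at most four classes of equally weighted samples, determined by the rule and the coverage count. So a draw takes constant time: choose a class according to its total weight, then choose a uniform member.
2. If there are two children, merge their tables. Their key sets are disjoint, by (2) and disjointness of scopes.
3. Draw the variables in $Y_e$ from $\alpha_e/|\alpha_e|$ and insert them.
4. Evaluate the gates in $F_e$ in topological order and insert their values. Each needs at most two lookups.
5. Read off $k_q$ from the table.

The inherited gate values remain correct, because gates in $D_c$ depend only on $X_c$.

**Lemma 8.** Every derivation $T$ satisfies $\sum_{e\in T}\ell_e\le W$, where $W=2hN$.

*Proof.* For $e\in R_q$, the set $U_q$ is the disjoint union of $F_e$ and the sets $U_c$ with $c\in C_e$. Hence the sets $F_e$ with $e\in T$ partition $U_r$, and $\sum_{e\in T}|F_e|=N$.

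For the merges we use the folklore potential argument. Let $\Phi(q)$ be the number of positions occupied by $U_q$. Inclusion–exclusion gives
$$\Phi(q)\le\sum_{c\in C_e}\Phi(c)-b_e+h|F_e|.$$
Sum this over $e\in T$. Every visited gate other than $r$ appears once on each side. Therefore $\sum_{e\in T}b_e\le hN-\Phi(r)\le hN$. ∎

Given $0<\tau_0\le1$, choose
$$K_e=\Big\lceil\frac{W}{\tau_0\,\ell_e}\Big\rceil .$$
Lemma 8 gives $\tau\le\tau_0$. Also $\ell_e\le W$, since $|F_e|\le N$ and $b_e\le hN$. Hence
$$K_e\ell_e\le W/\tau_0+\ell_e\le2W/\tau_0. \tag{10}$$
There are at most $2N$ rules, so one run takes time
$$O(NW/\tau_0)=O(s^2\log s/\tau_0).$$
Take $\tau_0=\varepsilon^2/64$ and return the median of $O(\log(1/\delta))$ runs. By (9), this proves Theorem 1. ∎

### 4.3 Finite precision

Let $M\ge1/\varepsilon$ bound the number of operations in one run. Use floating-point numbers with $\beta$-bit mantissas, rounding $p_i$ and $1-p_i$ separately.

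Fix an array. All weights and masses are computed from positive numbers by addition, multiplication, and division by integers. Measure the error of a computed value by the absolute logarithm of its ratio to the exact value. A rounding adds $O(2^{-\beta})$ to the error. A sum inherits at most the largest error of its terms, and a product inherits at most the sum of the errors of its factors.

By (2), the factors of $|\rho_e|$ come from disjoint sets of gates. By induction, the error at $q$ is thus $O(2^{-\beta})$ times the number of operations performed at gates in $D_q$. In particular, it is $O(M2^{-\beta})$.

Now couple the exact run with the rounded run. As long as their choices agree, the distributions of the next choice differ by $O(M2^{-\beta})$ in total variation. This includes rounding the choice probabilities to multiples of $2^{-\beta}$. For a suitable $\beta=O(\log M)$, all choices agree with probability at least $7/8$, and the outputs then agree within a factor $1\pm\varepsilon/4$.

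By (9), a rounded run therefore lies in $(1\pm\varepsilon)Z$ with probability at least $3/4$, which suffices for taking medians. The same induction bounds the magnitudes of the exponents by a polynomial in $M$ and the input length. So the exponents also have logarithmic length.

## 5. Proof of Theorem 2

Use the system of Section 4 with $\tau_0=1/8$, and let $\pi=\nu_r/Z$. Define a Markov chain on $L_r$ as follows. From $x$, draw $\mathcal Q_x$, perform the run pinned by $\mathcal Q_x$, and move to a sample from $\hat\nu_r/\hat Z$. Write $P$ for the transition matrix.

Lemma 7 with $\mathcal P=\emptyset$ and $H=\hat\nu_r(y)/\hat Z$ gives
$$\pi(x)P(x,y)=\frac1Z\,\mathbb E\Big[\frac{\hat\nu_r(x)\hat\nu_r(y)}{\hat Z}\Big].$$
This is symmetric in $x$ and $y$, so $\pi$ is stationary.

Fix a possible value $\mathcal P$ of $\mathcal Q_x$. It pins at most one slot of each rule. By a union bound, $\mathcal Q_y$ avoids $\mathcal P$ with probability at least $1-\tau$. For each such value $\mathcal Q$ of $\mathcal Q_y$, Jensen's inequality, Lemma 6 and (7) give
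$$\mathbb E_{\mathcal P\cup\mathcal Q}[1/\hat Z]\ge\exp(-2\tau)/Z .$$
Apply Lemma 7 to $y$ with $H=1/\hat Z$, and average over $\mathcal P$. This yields
$$P(x,y)\ge(1-\tau)\exp(-2\tau)\,\pi(y)\ge\pi(y)/2 .$$
So each step at least halves the total variation distance to $\pi$. Start at any root sample of an unpinned run, and take $\lceil\log_2(1/\eta)\rceil$ steps.

Drawing $\mathcal Q_x$ requires one evaluation of the circuit. The table of a pinned sample is built from the tables of the pinned samples at its children, with the new variables set according to $x$. Thus a step costs $O(s^2\log s)$. Finally, draw the variables removed during simplification independently from their own distributions. ∎

## 6. Proof of Theorem 3

**(a)** The variables are the $n$ positions of the word, and all weights are $1$. For each $i\in\{1,\dots,n\}$ and each state $p$ reachable in exactly $i$ steps, create two gates $u_{i,p}$ and $v_{i,p}$ with scope $\{1,\dots,i\}$.

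- The gate $u_{i,p}$ has a rule for every transition $(p',a,p)$ with $p'$ reachable in exactly $i-1$ steps. The rule has $A_e=\{a\}$ and child $v_{i-1,p'}$, or no child if $i=1$.
- The gate $v_{i,p}$ has a single rule, with child $u_{i,p}$. Its purpose is to shrink the pool.
- The root has a rule with child $v_{n,p}$ for each accepting state $p$ reachable in exactly $n$ steps. If there is no such state, return $0$.

Delete the gates that are not below the root. The set $L_r$ consists of the accepted words of length $n$, and every derivation has $2n+1$ rules. Give every rule $K=\lceil64(2n+1)/\varepsilon^2\rceil$ samples, so that (9) applies.

As in [3], we cache membership information layer by layer. The $v$-gates of layer $i-1$ hold at most $mK$ words in total. Represent each word by the $0/1$ row vector of the states it reaches, and let $V$ be the matrix of these rows. For layer $0$, use one row marking the initial states.

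For each letter $a$, let $B_a$ be its $0/1$ transition matrix, and compute the integer product $VB_a$. Its entry at $(x,p)$ is exactly $k_{u_{i,p}}(xa)$. The nonzero entries in row $x$ mark the states reached by $xa$.

These products take time $O(Km(m+t))$ directly. Alternatively, they reduce to $O(K)$ products of $m\times m$ matrices, which take time $O(Km^{2.372})$ in total [12].

A sample at a $u$-gate is a row index together with a letter. It can be drawn and weighted in constant time, because the samples at each $v$-gate have equal weights. There are at most $Kt$ such samples per layer.

Sampling from a $u$-pool takes constant time by the alias method [13], after linear preprocessing. Writing out the rows of the new $v$-samples takes time $O(Km^2)$, as does processing the root. Since $t=O(m^2)$, summing over the $n$ layers and taking medians proves (a).

**(b)** Delete unused letters and encode the others by distinct bit strings of a common length $\max\{1,\lceil\log_2|\Sigma|\rceil\}$. At each position $i$, all the tests "letter $i$ is $a$" can be built with $O(g)$ edges by sharing conjunctions of prefixes. For each nonterminal $A$, define
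$$[A,i,i]=\bigvee_{A\to a}(\text{letter }i\text{ is }a),\qquad [A,i,j]=\bigvee_{A\to BC}\ \bigvee_{i\le k<j}[B,i,k]\wedge[C,k+1,j]\quad(i<j).$$
This is a DNNF with $O(gn^3)$ edges. If $S$ is the start symbol, the models of $[S,1,n]$ are exactly the encodings of the generated words of length $n$. Apply Theorem 1. ∎

## 7. Proof of Theorem 4

**Upper bound.** Query the size of every guard, and replace empty guards by false. Run the algorithm of Section 4 with the uniform probability distribution on each domain. The rule of a leaf "$x_i\in A$" has $A_e=A$. Multiply the output by the product of the domain sizes.

A sample for rule $e$ needs at most $|F_e|\le\ell_e/h$ queries. By (10), each rule uses at most $2W/(h\tau_0)=4N/\tau_0$ queries per run. The total is $O(s^2\varepsilon^{-2}\log(1/\delta))$.

**Lower bound.** We reduce from estimating the bias of a coin. Put
$$k=\lfloor s/3\rfloor\ge32,\qquad\gamma=16\varepsilon/k\le1/4,\qquad d=\lceil8\gamma^{-2}\ln(1/\delta)\rceil .$$
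Each variable has domain $\{1,\dots,d\}\times\{0,1\}$. For a hidden string $z\in\{0,1\}^d$, let
$$A=\{(j,0):1\le j\le d\},\qquad B=\{(j,z_j):1\le j\le d\}.$$
Both sets have size $d$, and every query can be answered by reading at most one bit of $z$. Consider
$$\bigwedge_{i=1}^k(x_i\in A\ \vee\ x_i\in B).$$
This is a DNNF with $3k$ edges. It is also an ordered branching program: a path with two parallel edges at each step. It has $(d+|z|)^k$ models, where $|z|$ is the number of ones in $z$.

Let the bits of $z$ be independent, with mean $1/2$ under hypothesis 0 and mean $1/2+\gamma$ under hypothesis 1. By Hoeffding's inequality, each of the following holds with probability at least $1-\delta$.

- Under hypothesis 0, the count is at most $Z_0=d^k(3/2+\gamma/4)^k$.
- Under hypothesis 1, the count is at least $Z_1=d^k(3/2+3\gamma/4)^k$.

Moreover,
$$Z_1/Z_0\ge(1+\gamma/4)^k>1+4\varepsilon\ge\frac{1+\varepsilon}{1-\varepsilon}.$$
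So an $(\varepsilon,\delta)$-approximation distinguishes the two hypotheses with error at most $2\delta$ under each.

Suppose the algorithm makes at most $Q$ queries. Each newly read bit contributes relative entropy
$$\mathrm{KL}\big(\mathrm{Ber}(1/2+\gamma)\,\|\,\mathrm{Ber}(1/2)\big)\le4\gamma^2 .$$
By the chain rule, the relative entropy between the two transcript distributions is at most $4Q\gamma^2$.

The Bretagnolle–Huber inequality [14] states that the two error probabilities of any test sum to at least $\frac12\exp(-\mathrm{KL})$. Hence $4\delta\ge\frac12\exp(-4Q\gamma^2)$. For $\delta\le1/16$, this gives
$$Q\ge\frac{\ln(1/(8\delta))}{4\gamma^2}=\Omega\big(s^2\varepsilon^{-2}\log(1/\delta)\big).\qquad∎$$

These hard instances have $\Theta(s)$ variables. We leave open whether time $s^{1+o(1)}\,\mathrm{poly}(n,1/\varepsilon)$ is achievable.
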